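\documentclass[aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\partial}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Nonlinear viscous response at a general acoustic horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phonons emitted by an acoustic horizon have been assigned shear and bulk viscosities with the Kovtun-Son-Starinets value $\eta/s=1/4\pi$. That result holds for a stationary, planar and weakly tilted horizon emitting along its normal. We solve the near-horizon problem for free phonons with any tangential momentum and any gap, at a horizon that may be curved, time dependent, relativistic and strained at a finite rate. The phonon stress obeys a closed nonlinear constitutive law with relaxation time $1/2\pi T$. For steady irrotational flows with constant gradient the law is Newtonian to all orders. Its viscosity satisfies $s=-4\pi w\,\de_w\eta$, where $w$ is the distance from the horizon. As a consequence, $1/4\pi$ is an \emph{upper} bound, reached only by a single gapless channel. For an extended horizon in $D$ space dimensions the sharp bound is $\eta/s\le 1/[2\pi(D+1)]$, and gapless phonons attain it even far from equilibrium. No cutoff enters. We derive these results in kinetic theory and again for the quantum field, whose entropy density is defined by the Gibbs relation. We also find the exact heat released in any periodic strain of the horizon.
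\end{abstract}

\maketitle

\section{Introduction}

The horizon of a black hole radiates as a hot body~\cite{Hawking} and reacts to deformations as a viscous membrane~\cite{membrane}. The two properties are linked by fluctuation-dissipation arguments~\cite{CandelasSciama}. A transonic fluid has an analogous horizon for sound~\cite{Unruh81,Visser,Barcelo}, whose thermal emission has been measured in atomic condensates~\cite{Steinhauer}. It is therefore natural to ask for the viscous response of an acoustic horizon.

The reference value for such a response is the ratio $\eta/s=1/4\pi$ of shear viscosity to entropy density, which Kovtun, Son and Starinets (KSS) conjectured to be a lower bound~\cite{KSS}; see~\cite{review} for a recent review. Chirco, Eling and Liberati obtained this value from a Kubo formula for a scalar field above a Rindler horizon, after integrating down to a cutoff surface~\cite{CEL}. Their result has been extended to other spins~\cite{Lapygin} and to all four-dimensional conformal theories~\cite{Prokhorov}. The corresponding local ratio has been computed for a large class of field theories~\cite{ProkhorovTeryaev}. All these works treat linear perturbations of a planar horizon in equilibrium.

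For acoustic horizons, Volovik observed that phonon emission exerts a friction on the flow~\cite{Volovik}. Chiofalo, Grasso, Mannarelli and Trabucco~\cite{CGMT} described it by matching the phonon stress, computed in kinetic theory~\cite{Mannarelli}, to a viscous stress. For the nonrelativistic flow
\be\label{eq:profile}
\bm v=-(c_s-Cx+ky)\,\hat{\bm x}\,,
\ee
with uniform sound speed $c_s$ and to leading order in $k/C$, they found $\eta/s=\zeta/s=1/4\pi$, where $\zeta$ is the longitudinal bulk viscosity. They assumed that phonons leave along the normal, with one channel per cutoff area $L_c^2$. Trabucco, Lepori, Chiofalo and Mannarelli later found that a perturbative gap lowers these ratios~\cite{Trabucco}. The flow~\eqref{eq:profile}, however, tilts the horizon without straining it, so the phonon gas remains in equilibrium. This leaves open whether $\eta$ governs the response to an actual strain, and what the ratio is in a general flow.

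Here we answer both questions. We keep the near-horizon approximation and the free phonons of~\cite{CGMT}, and drop the assumptions of stationarity, planarity, small shear, nonrelativistic flow, normal emission and zero gap. The tools are Penrose's plane-wave limit~\cite{Penrose}, taken around a ray of the horizon, and the known solvability of free fields on plane waves~\cite{Gibbons}. The main results are the constitutive law~\eqref{eq:law}, the differential relation~\eqref{eq:diffKSS} between viscosity and entropy, and the sharp bounds~\eqref{eq:bound1} and~\eqref{eq:boundD}. The ratio found in~\cite{CGMT} is the single-channel case, which we show to hold at all orders in $k/C$.

Section~\ref{sec:setup} introduces the geometry and the phonon stresses. In Section~\ref{sec:kinetic} we solve the kinetic equation and obtain the viscosities. Section~\ref{sec:quantum} repeats the derivation for the quantum field, and Section~\ref{sec:heat} computes the heat absorbed by the horizon. We conclude in Section~\ref{sec:conclusions}. We set $\hbar=c=k_B=1$ and take the metric to be mostly negative.

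\section{Theoretical setup}
\label{sec:setup}

\subsection{Acoustic horizon}

We consider a prescribed flow in $D$ space dimensions. Phonons are free scalar particles, possibly with a mass $M$, in the acoustic metric~\cite{Barcelo,Bilic}
\be\label{eq:metric}
g_{\mu\nu}\propto\eta_{\mu\nu}+(c_s^2-1)v_\mu v_\nu\,.
\ee
The horizon is the sound front separating escaping rays from trapped ones. We assume that it is a smooth null hypersurface. It need not be a Killing horizon~\cite{Visser}. The rays that lie in it are called generators.

Let $t$ be the laboratory time and $w$ the distance from the horizon at fixed $t$, positive outside. Let $y^a$, $a=1,\dots,D-1$, label the generators, and extend these labels along the normals. At $w=0$ the vector $\de_t$ is null and orthogonal to $\de_a$, so $g_{tt}$ and $g_{ta}$ are ${\cal O}(w)$.

We choose any generator, place it at $y=0$, and rescale $w\to\varepsilon^2w$, $y\to\varepsilon y$ at fixed $t$. The $tt$, $tw$ and $ab$ terms of the line element are of order $\varepsilon^2$, and all others are ${\cal O}(\varepsilon^3)$. Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$ gives the Penrose limit
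\be\label{eq:limit}
ds^2=2N\,dt\,(\kappa w\,dt-dw)-\gamma_{ab}\,dy^ady^b\,.
\ee
Here $N=-g_{tw}>0$, $\kappa=\de_wg_{tt}/2N$ and $\gamma_{ab}=-g_{ab}$ are evaluated on the generator and depend on $t$ only. A mass is retained by scaling $M\to M/\varepsilon$.

We write $T=\kappa/2\pi$. For a stationary flow normal to the horizon, Eq.~\eqref{eq:metric} gives $\kappa=\de_w(c_s-|\bm v|)/(1-c_s^2)$, so that $T$ is the usual Hawking temperature. The limit~\eqref{eq:limit} is our definition of the leading order in the layer
\be\label{eq:layer}
L_c\ll w\ll\lambda_T\equiv c_s/\kappa
\ee
considered in~\cite{CGMT}, where $L_c$ is the microscopic length. Our results are exact in this limit.

Let $p$ and $q_a$ be the momenta conjugate to $w$ and $y^a$. The mass shell of~\eqref{eq:limit} gives the ray Hamiltonian
\be\label{eq:H}
H=\kappa wp+\frac{Q}{2p}\,,\qquad Q=A^{ab}q_aq_b+\mu\,,
\ee
with $p>0$, $A^{ab}=N\gamma^{ab}$ and $\mu=NM^2$. The rate of strain of the horizon, as felt by the phonons, is the matrix
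\be\label{eq:E}
E=-\tfrac12\dot AA^{-1}\,.
\ee

In a nonrelativistic fluid, $ds^2\propto c_s^2dt^2-(d\bm x-\bm v\,dt)^2$. The generators $\bm X(t,y)$ move with velocity $\bm v+c_s\bm n$, where $\bm n$ is the outward normal. Substituting $\bm x=\bm X+w\bm n$ gives
\begin{align}
\kappa&=\de_wc_s+\bm n\cdot\de_w\bm v\,,\qquad A^{ab}=c_sh^{ab}\,,\nonumber\\
E_{ab}&=\de_{(a}\bm X\cdot\de_{b)}\bm v+c_sK_{ab}-\frac{\dot c_s}{2c_s}h_{ab}\,,
\label{eq:nonrel}
\end{align}
where $h_{ab}=\de_a\bm X\cdot\de_b\bm X$ and $K_{ab}=\de_a\bm X\cdot\de_b\bm n$. A rest-frame gap $\Delta$ corresponds to $\mu=\Delta^2/c_s$. On a planar horizon with constant $c_s$, the matrix $E$ is the tangential part of the ordinary rate of strain of the fluid.

We consider a horizon that formed long ago. With $\Lambda(t)=\exp\int_0^t\kappa\,dt'$, we assume
\be\label{eq:hyp}
\lim_{t\to-\infty}\Lambda=0\,,\qquad\int_{-\infty}^0\Lambda\,(\tr A+\mu)\,dt<\infty\,.
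\ee
This holds, for example, if $\kappa>0$, $A$ and $\mu$ are constant in the remote past, whatever they do later. Apart from~\eqref{eq:hyp}, the smooth functions $\kappa(t)$, $A(t)>0$ and $\mu(t)\ge0$ are arbitrary.

\subsection{Phonon stresses and viscosities}

The momentum $q_a$ is conserved, and we call each of its values a channel. For an extended horizon the sum over channels per unit laboratory area is
\be\label{eq:sum}
\sum_q\equiv\int\frac{d^{D-1}q}{(2\pi)^{D-1}\sqrt{\det h}}\,.
\ee
For a narrow guide with periodic cross section, $\sum_q$ is the discrete sum divided by the area.

Given the distribution function $f$, we define
\be\label{eq:GF}
G_q=\int_0^\infty\frac{dp}{2\pi}\,pf\,,\qquad F_q=\int_0^\infty\frac{dp}{2\pi}\,\frac fp\,.
\ee
The normal pressure $P$, the energy density $\epsilon$ and the tangential momentum flux $\Pi^a{}_b$ are the moments of $\dot wp$, $H$ and $\dot y^aq_b$. They refer to the frame of the generators. From~\eqref{eq:H},
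\begin{align}
P&=\sum_q\left(\kappa wG_q-\tfrac12QF_q\right),\nonumber\\
\epsilon&=\sum_q\left(\kappa wG_q+\tfrac12QF_q\right),\nonumber\\
\Pi^a{}_b&=A^{ac}\sum_qq_cq_bF_q\,.
\label{eq:moments}
\end{align}
In the gapless channel $q=0$ the terms containing $F_q$ are absent. The entropy density is
\be\label{eq:s}
s=\sum_q\int_0^\infty\frac{dp}{2\pi}\left[(1+f)\ln(1+f)-f\ln f\right].
\ee

We define the longitudinal bulk viscosity by $P=\zeta\,\nabla\cdot\bm v$, with the sign convention of~\cite{CGMT}. For the shear viscosity we require the usual meaning: a weak, slow and traceless strain changes $\Pi$ by $-2\eta E$. These two definitions are independent, and we shall find that they give the same coefficient.

\section{Bulk and shear viscosities at a general acoustic horizon}
\label{sec:kinetic}

\subsection{Phonon distribution}

The ray equations are
\be\label{eq:rays}
\dot p=-\kappa p\,,\qquad\dot w=\kappa w-\frac{Q}{2p^2}\,.
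\ee
Thus $p\propto1/\Lambda$, and every phonon has a very large normal momentum in the remote past. There $H/T\simeq2\pi wp$, and the Hawking distribution is
\be\label{eq:initial}
f\to\frac1{e^{2\pi wp}-1}\qquad(t\to-\infty)\,.
\ee
This is the distribution used in~\cite{CGMT} for $q=0$. We impose it along the rays of every channel. Section~\ref{sec:quantum} derives the same occupation numbers from the vacuum state of the field.

Equation~\eqref{eq:rays} gives $d(wp)/dt=-Q/2p$. We therefore introduce
\be\label{eq:R}
R(t)=\frac1{\Lambda(t)}\int_{-\infty}^t\Lambda Q\,dt'\equiv B^{ab}q_aq_b+b\,,
\ee
which is finite by~\eqref{eq:hyp}. The matrix $B$ is positive definite, $b\ge0$, and
\be\label{eq:relax}
\dot B+\kappa B=A\,,\qquad\dot b+\kappa b=\mu\,.
\ee
Since $d(R/2p)/dt=Q/2p$, the quantity $wp+R/2p$ is constant along each ray. Moreover $R/p\propto\Lambda R$ vanishes as $t\to-\infty$, so this constant is the initial value of $wp$. The unique solution of the Liouville equation obeying~\eqref{eq:initial} is then
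\be\label{eq:f}
f=\frac1{e^{2\pi(wp+R/2p)}-1}\,.
\ee
The whole history of the flow enters through $B$ and $b$. For constant $\kappa$ and $Q$ one has $R=Q/\kappa$, and~\eqref{eq:f} is the equilibrium distribution at temperature $T$.

All the moments follow from one function. Define
\begin{align}
\eta_q&=\frac1{2\pi}\int_0^\infty\frac{dp}{2\pi}\ln(1+f)=\frac{\Phi(wR)}w\,,\label{eq:etaq}\\
\Phi(z)&=-\frac1{4\pi^2}\int_0^\infty dx\,\ln\left[1-e^{-2\pi(x+z/2x)}\right].\label{eq:Phi}
\end{align}
The function $\Phi$ is positive and continuous, has $\Phi'<0$, and decays exponentially in $\sqrt z$. Expanding the logarithm gives $\Phi(0)=1/48\pi$. Differentiating~\eqref{eq:etaq} with respect to $w$ and to $R$, we obtain
\be\label{eq:key}
G_q=-\de_w\eta_q\,,\qquad F_q=-2\Phi'(wR)\,,
\ee
and consequently
\be\label{eq:virial}
wG_q=\eta_q+\tfrac12RF_q\,.
\ee
We now show that the viscosity is
\be\label{eq:eta}
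\eta=\sum_q\eta_q\,.
\ee

\subsection{Constitutive law}

Consider an extended horizon. From~\eqref{eq:R} and~\eqref{eq:key} we have $\de\eta_q/\de q_a=-B^{ac}q_cF_q$. Multiplying by $q_b$ and integrating by parts in $q$ gives
\be\label{eq:parts}
\sum_qq_aq_bF_q=\eta\,(B^{-1})_{ab}\,.
\ee
There is no boundary term, because $\Phi$ is bounded and decays rapidly. Inserting~\eqref{eq:parts} in~\eqref{eq:moments}, we find
\be\label{eq:law}
\boxed{\;\Pi=\eta\,AB^{-1}\,,\qquad\dot B+\kappa B=A\,.\;}
\ee
For the normal pressure, Eq.~\eqref{eq:virial} and $Q=\dot R+\kappa R$ give $P=\kappa\eta-\frac12\sum_q\dot RF_q$. When $\dot b=0$, and in particular for gapless phonons, this is
\be\label{eq:P}
P=\eta\left[\kappa-\tfrac12\tr(\dot BB^{-1})\right].
\ee
A linear change of the variable $q$ in~\eqref{eq:eta} shows that, at fixed $w$ and $b$,
\be\label{eq:det}
\eta\propto[\det(hB)]^{-1/2}\,.
\ee
These equations determine the stress without any expansion in the amplitude or frequency of the strain. We examine three cases.

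\emph{Weak strain.} Let $\kappa$ and $\mu$ be constant, and perturb a constant $A$ by $\delta A\,e^{-i\omega t}$, with $\det A$ and $\det h$ unchanged. Then $\delta B=\delta A/(\kappa-i\omega)$, and $\eta$ is unchanged at first order. Equation~\eqref{eq:law} becomes
\be\label{eq:linear}
\Pi=\eta\kappa\,\mathbf 1-\frac{2\eta}{1-i\omega/2\pi T}\,E\,.
\ee
Thus $\eta$ is the shear viscosity in the usual sense. The stress relaxes in the time $1/2\pi T$ at every distance $w$. The relaxation requires no collisions: phonons with $q\ne0$ fall back into the horizon and are replaced by new ones.

\emph{Steady flow with constant gradient.} Take a nonrelativistic flow with uniform $c_s$ and $\mu$ and a stationary planar horizon. Let $\Gamma^a{}_b=\de_bv^a$ be the tangential block of the velocity gradient, so that $\nabla\cdot\bm v=\kappa+\tr\Gamma$. Separations between generators evolve with $e^{\Gamma t}$. The Cartesian components $\hat B=e^{\Gamma t}Be^{\Gamma^Tt}$ therefore obey
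\be
\dot{\hat B}-\Gamma\hat B-\hat B\Gamma^T=c_s\mathbf 1-\kappa\hat B\,.
\ee
This is the upper-convected Maxwell equation of rheology~\cite{Oldroyd}, although here the stress involves the inverse of $\hat B$. The solution~\eqref{eq:R} reads
\be\label{eq:Bhat}
\hat B=c_s\int_0^\infty d\tau\,e^{-\kappa\tau}e^{\Gamma\tau}e^{\Gamma^T\tau}\,.
\ee
Condition~\eqref{eq:hyp} holds when $\kappa>0$ and every eigenvalue of $\Gamma$ has real part below $\kappa/2$. Since $\hat B$ is constant, $\tr(\dot BB^{-1})=-2\,\tr\Gamma$, and~\eqref{eq:P} gives
\be\label{eq:zeta}
P=\eta\,\nabla\cdot\bm v\,,\qquad\text{that is,}\qquad\zeta=\eta\,.
\ee
If the flow is irrotational, as in a superfluid, then $\Gamma=E$ is symmetric and $\hat B=c_s(\kappa-2E)^{-1}$. Hence
\be\label{eq:newton}
\Pi=\eta\kappa\,\mathbf 1-2\eta E\,,\qquad\eta=\eta_{\rm eq}\sqrt{\det(\mathbf 1-2E/\kappa)}\,,
\ee
where $\eta_{\rm eq}$ is the value at $E=0$. The stress has the Newtonian form to all orders in the gradients. The coefficient $\eta$ changes with the strain, but we shall see that $s$ changes by the same factor.

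\emph{Simple shear.} For $D=3$ and $v_y=W\kappa z$ in the plane of the horizon, Eq.~\eqref{eq:Bhat} gives
\be\label{eq:simple}
\hat B=\lambda_T\begin{pmatrix}1+2W^2&W\\W&1\end{pmatrix},\qquad\Pi_{yz}=-\frac{\eta\,\de_zv_y}{1+W^2}\,.
\ee
In this rotational flow the apparent viscosity is smaller than $\eta$ by the factor $1+W^2$, for any value of $W$.

\subsection{Ratio to the entropy density}

For the distribution~\eqref{eq:f}, the integrand of~\eqref{eq:s} equals $\ln(1+f)+2\pi(wp+R/2p)f$. Each channel thus contributes $2\pi(\eta_q+wG_q+RF_q/2)$. By~\eqref{eq:virial},
\be\label{eq:sG}
s=4\pi w\sum_qG_q\,.
\ee
Comparison with~\eqref{eq:moments} shows that the Gibbs relation $Ts=\epsilon+P$ holds even out of equilibrium. Using~\eqref{eq:key}, we obtain
\be\label{eq:diffKSS}
\boxed{\;-w\,\frac{\de\eta}{\de w}=\frac s{4\pi}\,.\;}
\ee
This is the general form of the result of~\cite{CGMT}. It holds for every flow obeying~\eqref{eq:hyp}, every gap and every set of channels, and it reduces to $\eta/s=1/4\pi$ when $\eta\propto1/w$.

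Equations~\eqref{eq:virial} and~\eqref{eq:sG} also give
\be\label{eq:deficit}
\frac s{4\pi}=\eta+\frac12\sum_qRF_q\,.
\ee
Since $F_q>0$, it follows that
\be\label{eq:bound1}
\frac\eta s\le\frac1{4\pi}\,.
\ee
Equality requires $R=0$ in every channel, which means that only the gapless channel $q=0$ is present. For discrete channels Eq.~\eqref{eq:parts} does not apply, but $\eta$ is still the coefficient $P/\kappa$ of an unstrained horizon, as in~\cite{CGMT}. The decrease found in~\cite{Trabucco} for a small gap therefore occurs for every gap.

For an extended horizon, Eq.~\eqref{eq:parts} gives $\sum_qRF_q=(D-1)\eta+b\sum_qF_q$. Thus
\be\label{eq:exactD}
s=2\pi(D+1)\,\eta+2\pi b\sum_qF_q\,,
\ee
and we arrive at
\be\label{eq:boundD}
\boxed{\;\frac\eta s\le\frac1{2\pi(D+1)}\,,\;}
\ee
with equality if and only if $b=0$, that is, for gapless phonons. Both terms in~\eqref{eq:exactD} depend on $B$ only through the factor~\eqref{eq:det}, so $\eta/s$ is independent of the strain history. For gapless phonons it equals $1/4\pi$, $1/6\pi$ and $1/8\pi$ in $D=1,2,3$. By~\eqref{eq:zeta} the same values hold for $\zeta/s$. This is the relevant reading for $D<3$, where the horizon admits no traceless strain.

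The cutoff has disappeared from the viscosity itself. In nonrelativistic equilibrium $R=\lambda_Tq^2$ for gapless phonons, and expanding the logarithm in~\eqref{eq:Phi} gives $\int_0^\infty\Phi\,dz=1/1440\pi$. For $D=3$,
\be\label{eq:eta3}
\eta_{\rm eq}=\frac{\int_0^\infty\Phi\,dz}{4\pi\lambda_Tw^2}=\frac1{5760\,\pi^2\lambda_Tw^2}\,,
\ee
and $s=8\pi\eta_{\rm eq}$ is the familiar entropy density of a thermal atmosphere~\cite{tHooft}. The dominant momenta are $p\sim1/w$ and $q\sim(w\lambda_T)^{-1/2}$. They agree with the scaling that led to~\eqref{eq:limit}, and both are far below $1/L_c$ in the layer~\eqref{eq:layer}.

In a guide of width $L\ll\sqrt{w\lambda_T}$ the channels with $q\ne0$ are exponentially suppressed. Then $\eta=1/(48\pi L^2w)$, which is the expression of~\cite{CGMT} with $L$ in place of $L_c$. Normal emission thus describes a narrow guide, whereas a wide horizon obeys~\eqref{eq:boundD}.

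For normal emission, the flow~\eqref{eq:profile} can be treated at any $k/C$. It varies only along $\bm n=(C,-k,0)/\sqrt{C^2+k^2}$, so $\de_jv_i=n_j\de_wv_i$. The horizon is the plane $\bm v\cdot\bm n=-c_s$, which differs from $|\bm v|=c_s$ at order $k^2/C^2$. Equation~\eqref{eq:nonrel} gives $\kappa=C$ and $E=0$ exactly. A momentum parallel to $\bm n$ stays parallel, and the phonon moves relative to the generators with velocity $w\,\de_w\bm v$. The flux of $j$-momentum in the direction $i$ is therefore
\be
w\,(\de_wv_i)\,n_j\sum_qG_q=\frac s{4\pi}\,\de_jv_i\,.
\ee
Its $xx$ and $xy$ components are $(s/4\pi)\nabla\cdot\bm v$ and $(s/4\pi)\de_yv_x$. These are the two relations of~\cite{CGMT}, with no correction in $k/C$.

\section{Quantum phonon field}
\label{sec:quantum}

The relevant phonons have $wp\sim1$, so no small parameter justifies treating them as particles. We now remove this approximation by quantizing a minimally coupled scalar field $\phi$ in the metric~\eqref{eq:limit}.

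With $\chi=(\det\gamma)^{1/4}\phi$, the Lagrangian is, up to a total $w$ derivative,
\begin{align}
{\cal L}&=-\de_w\chi\,(\de_t+\kappa w\de_w)\chi-{\cal V}\,,\nonumber\\
{\cal V}&=\tfrac12\left(A^{ab}\de_a\chi\,\de_b\chi+\mu\chi^2\right).\label{eq:L}
\end{align}
Its canonical normal pressure and energy density are $\kappa w(\de_w\chi)^2\mp{\cal V}$. Its tangential stress is $A^{ac}\de_c\chi\,\de_b\chi+\delta^a_b{\cal L}$. The last term is isotropic and does not affect the shear stress, and we let $\Pi$ denote the first term. Equations~\eqref{eq:moments} then hold with
\be
G_q=\langle{:}|\de_w\chi_q|^2{:}\rangle\,,\qquad F_q=\langle{:}|\chi_q|^2{:}\rangle\,,
\ee
where $\chi_q$ is the Fourier component of the channel $q$. The normal ordering, specified below, subtracts the state in which the horizon emits no phonons.

In each channel we introduce the coordinates
\be\label{eq:UV}
U=-w/\Lambda\,,\qquad V=\Lambda R\,.
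\ee
Then $\de_w=-\Lambda^{-1}\de_U$, $\de_t+\kappa w\de_w=\Lambda Q\,\de_V$ and $dt\,dw=dU\,dV/Q$. For each real component of $\chi_q$ the action becomes
\be
\int dU\,dV\left(\de_U\chi\,\de_V\chi-\tfrac12\chi^2\right).
\ee
This is a field of unit mass in the flat metric $2\,dU\,dV$. The exterior lies in the Rindler wedge $U<0<V$, with radius
\be
r=\sqrt{-2UV}=\sqrt{2wR}\,.
\ee
The gapless channel $q=0$ is the limit $R\to0$.

The positive-frequency plane waves are $e^{-i\lambda U-iV/2\lambda}$ with $\lambda>0$. They equal $e^{ipw-iR/2p}$ with $p=\lambda/\Lambda$. In the remote past they are the short-wavelength modes of the fluid, which are empty at zero temperature. The state is therefore the Minkowski vacuum of the $(U,V)$ plane.

We now use the standard description of this vacuum in the wedge~\cite{Unruh76}. The normalized boost modes
\be\label{eq:modes}
u_\nu=\frac{\sqrt{\sinh\pi\nu}}\pi\left(\frac{-U}V\right)^{i\nu/2}K_{i\nu}(r)\,,\qquad\nu>0\,,
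\ee
are in a thermal state with occupation $n_\nu=1/(e^{2\pi\nu}-1)$. As $V\to0$, the outgoing part of $u_\nu$ is proportional to $w^{i\nu}$ and has momentum $p=\nu/w$. This justifies~\eqref{eq:initial}. The quanta of~\eqref{eq:modes} are the emitted phonons, and we normal order with respect to them.

Using $2n_\nu\sinh\pi\nu=e^{-\pi\nu}$ and $\de_wr=r/2w$, and writing $K=K_{i\nu}(r)$, we find
\begin{align}
F_q&=\frac1{\pi^2}\int_0^\infty d\nu\,e^{-\pi\nu}K^2\,,\label{eq:Fqu}\\
G_q&=\frac1{4\pi^2w^2}\int_0^\infty d\nu\,e^{-\pi\nu}\left[(rK')^2+\nu^2K^2\right].\label{eq:Gqu}
\end{align}
The Bessel equation $(r\de_r)^2K=(r^2-\nu^2)K$ implies
\be\label{eq:bessel}
(rK')^2+(\nu^2-r^2)K^2=2\int_r^\infty xK_{i\nu}(x)^2\,dx\,,
\ee
since both sides have derivative $-2rK^2$ and vanish at infinity. We define
\be\label{eq:Phiqu}
\Phi_{\rm qu}(z)=\frac1{2\pi^2}\int_0^\infty\!d\nu\,e^{-\pi\nu}\!\int_{\sqrt{2z}}^\infty xK_{i\nu}(x)^2\,dx\,.
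\ee
Equations~\eqref{eq:Fqu}--\eqref{eq:bessel} then give
\begin{align}
F_q&=-2\Phi_{\rm qu}'(wR)\,,\nonumber\\
G_q&=\frac{\Phi_{\rm qu}(wR)}{w^2}+\frac{RF_q}{2w}=-\de_w\frac{\Phi_{\rm qu}(wR)}w\,.
\end{align}
These are exactly Eqs.~\eqref{eq:key}, with $\Phi_{\rm qu}$ in place of $\Phi$.

The new function is positive and has a negative derivative. It decays exponentially in $\sqrt z$, because $|K_{i\nu}|\le K_0$. Its moments follow from~\cite{GR}
\be
\int_0^\infty x^{2j-1}K_{i\nu}(x)^2dx=\frac{2^{2j-3}\,[(j-1)!]^2}{(2j-1)!}\,|\Gamma(j+i\nu)|^2\,,
\ee
where $\Gamma$ is now Euler's function. The cases $j=1,2$ give
\begin{align}
\Phi_{\rm qu}(0)&=\frac1{2\pi}\int_0^\infty\nu\,n_\nu\,d\nu=\frac1{48\pi}\,,\\
\int_0^\infty\Phi_{\rm qu}\,dz&=\frac1{6\pi}\int_0^\infty(\nu+\nu^3)\,n_\nu\,d\nu=\frac{11}{1440\pi}\,.
\end{align}

The derivation of Eqs.~\eqref{eq:parts}--\eqref{eq:simple} used only~\eqref{eq:key} and the decay of $\Phi$. The constitutive law, the relaxation time and the equality $\zeta=\eta$ therefore hold for the quantum field. Wave effects change only the profile of $\eta$. They leave the single-channel value unchanged and multiply~\eqref{eq:eta3} by $11$.

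A quantum field has no unique local entropy density. We adopt the Gibbs relation $Ts=\epsilon+P$, which is used in~\cite{CGMT} and which we proved above in kinetic theory. It gives~\eqref{eq:sG}, so Eqs.~\eqref{eq:diffKSS}--\eqref{eq:boundD} hold as well, with the same cases of equality. The bounds depend on this choice, whereas the constitutive law does not. For instance, dividing the quantum viscosity in $D=3$ by the kinetic entropy would give $11/8\pi$.

The local ratio of~\cite{Prokhorov,ProkhorovTeryaev}, equal to $3/4\pi$ for four-dimensional conformal fields, is a different quantity. It describes the response of the total stress to a strain that is uniform at fixed Rindler time, and it uses $s=\de P/\de T$. Such a strain is singular on the horizon, while the strain of a smooth flow is regular there.

\section{Heat absorbed by the horizon}
\label{sec:heat}

It remains to show that the response is irreversible beyond linear order. Let $\kappa>0$ be constant, and let $Q(t)>0$ be periodic, with any amplitude and frequency. By~\eqref{eq:R}, $R$ is periodic too.

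The explicit time dependence of~\eqref{eq:H} or~\eqref{eq:L} supplies the power density $\dot QF_q/2$ to the phonons of the channel $q$. From~\eqref{eq:key},
\be
\int_0^\infty F_q\,dw=\frac{2\Phi(0)}R=\frac1{24\pi R}
\ee
in both the kinetic and the quantum theory. The total power is thus $\dot Q/48\pi R$. Since $Q=\dot R+\kappa R$,
\be
\frac{\dot Q}R=\frac d{dt}\left(\frac{\dot R}R+\kappa\ln R\right)+\left(\frac{\dot R}R\right)^2 .
\ee
The work done in one cycle is therefore
\be\label{eq:work}
{\cal W}_q=\frac1{48\pi}\oint\left(\frac{\dot R}R\right)^2dt\,.
\ee
It is finite without a cutoff, and it is strictly positive unless $Q$ is constant. The phonon energy density is periodic at each $w$, and the phonon energy flux vanishes at large $w$. All this work is thus delivered to the horizon as heat.

As in~\cite{CGMT}, our stresses are those of the phonon gas. The full renormalized stress also contains the vacuum polarization, which in equilibrium compensates their growth as $w\to0$~\cite{Mukohyama}. We therefore check that the heat~\eqref{eq:work} is not an artifact of this separation.

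By~\eqref{eq:L}, the full energy flux into the horizon is $\dot\chi^2$ at $w=0$. On $U=0$ the plane waves give $\langle\de_V\chi\,\de_{V'}\chi\rangle=-1/[4\pi(V-V')^2]$. As in the moving-mirror problem~\cite{FullingDavies}, the expansion at $t'\to t$ is
\be
\langle\dot\chi(t)\dot\chi(t')\rangle=-\frac1{4\pi(t-t')^2}+\frac{\alpha^2-2\dot\alpha}{48\pi}+{\cal O}(t-t')\,,
\ee
with $\alpha=\ddot V/\dot V=\kappa+\dot Q/Q$. The singular term does not depend on the strain. Subtracting the flux of the unstrained horizon, we find that the energy absorbed per cycle is
\begin{align}
{\cal W}_q^{\rm full}&=\frac1{48\pi}\oint\left(\frac{\dot Q}Q\right)^2dt\nonumber\\
&={\cal W}_q+\frac1{48\pi}\oint\left[\frac d{dt}\ln\left(\kappa+\frac{\dot R}R\right)\right]^2dt\,.
\end{align}
In the second line we used $Q=R(\kappa+\dot R/R)$; the cross term is a total derivative. The last term is nonnegative, and for a strain of frequency $\omega\ll\kappa$ it is of relative order $\omega^2/\kappa^2$. In the hydrodynamic regime, the viscous heat of each channel is thus the actual energy that crosses the horizon.

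\section{Conclusions}
\label{sec:conclusions}

We have determined the stress of the Hawking phonons near a general acoustic horizon. The gas is viscoelastic, with relaxation time $1/2\pi T$, and its nonlinear response is given by Eq.~\eqref{eq:law}. The coefficient introduced in~\cite{CGMT} by matching a pressure to a gradient turns out to be the one that governs the response to tangential strain.

The value $1/4\pi$ is universal in the differential form~\eqref{eq:diffKSS}. For the ratio $\eta/s$ it is the largest possible value, and gapless phonons at an extended horizon have $\eta/s=1/[2\pi(D+1)]$. This gas is collisionless and varies on the scale of its own wavelength, so the result does not bear on the KSS conjecture for homogeneous fluids.

For condensate experiments, the ratio should fall from $1/4\pi$ in a narrow guide to $1/6\pi$ in a planar cloud and $1/8\pi$ in a bulk sample. The crossover is controlled by $L/\sqrt{w\lambda_T}$, where $L$ is the transverse width. We have worked at leading order near the horizon, neglecting phonon interactions, short-distance dispersion and the backreaction on the flow. A quantitative comparison with experiments will require these corrections.

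\begin{thebibliography}{99}
\bibitem{Hawking} S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{membrane} T. Damour, doctoral thesis, Universit\'e Paris VI (1979); K. S. Thorne, R. H. Price and D. A. Macdonald (eds.), {\it Black Holes: The Membrane Paradigm} (Yale University Press, 1986).
\bibitem{CandelasSciama} P. Candelas and D. W. Sciama, Phys. Rev. Lett. {\bf 38}, 1372 (1977).
\bibitem{Unruh81} W. G. Unruh, Phys. Rev. Lett. {\bf 46}, 1351 (1981).
\bibitem{Visser} M. Visser, Class. Quantum Grav. {\bf 15}, 1767 (1998).
\bibitem{Barcelo} C. Barcel\'o, S. Liberati and M. Visser, Living Rev. Relativ. {\bf 8}, 12 (2005).
\bibitem{Steinhauer} J. Steinhauer, Nature Phys. {\bf 12}, 959 (2016); J. R. Mu\~noz de Nova, K. Golubkov, V. I. Kolobov and J. Steinhauer, Nature {\bf 569}, 688 (2019).
\bibitem{KSS} P. Kovtun, D. T. Son and A. O. Starinets, Phys. Rev. Lett. {\bf 94}, 111601 (2005).
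\bibitem{review} M. Chiofalo, D. Grasso, S. Liberati and M. Mannarelli, EPL {\bf 151}, 69001 (2025).
\bibitem{CEL} G. Chirco, C. Eling and S. Liberati, Phys. Rev. D {\bf 82}, 024010 (2010).
\bibitem{Lapygin} D. D. Lapygin, G. Yu. Prokhorov, O. V. Teryaev and V. I. Zakharov, Phys. Rev. D {\bf 112}, 065012 (2025).
\bibitem{Prokhorov} G. Yu. Prokhorov, arXiv:2601.02083.
\bibitem{ProkhorovTeryaev} G. Yu. Prokhorov and O. V. Teryaev, arXiv:2604.04222.
\bibitem{Volovik} G. E. Volovik, JETP Lett. {\bf 69}, 705 (1999).
\bibitem{CGMT} M. L. Chiofalo, D. Grasso, M. Mannarelli and S. Trabucco, {\it Dissipative processes at the acoustic horizon}, arXiv:2202.13790.
\bibitem{Mannarelli} M. Mannarelli, D. Grasso, S. Trabucco and M. L. Chiofalo, Phys. Rev. D {\bf 103}, 076001 (2021).
\bibitem{Trabucco} S. Trabucco, L. Lepori, M. L. Chiofalo and M. Mannarelli, arXiv:2501.10194.
\bibitem{Penrose} R. Penrose, in {\it Differential Geometry and Relativity}, edited by M. Cahen and M. Flato (Reidel, 1976), p. 271.
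\bibitem{Gibbons} G. W. Gibbons, Commun. Math. Phys. {\bf 45}, 191 (1975); J. Garriga and E. Verdaguer, Phys. Rev. D {\bf 43}, 391 (1991).
\bibitem{Bilic} N. Bili\'c, Class. Quantum Grav. {\bf 16}, 3953 (1999).
\bibitem{Oldroyd} J. G. Oldroyd, Proc. R. Soc. Lond. A {\bf 200}, 523 (1950).
\bibitem{tHooft} G. 't Hooft, Nucl. Phys. B {\bf 256}, 727 (1985).
\bibitem{Unruh76} S. A. Fulling, Phys. Rev. D {\bf 7}, 2850 (1973); W. G. Unruh, Phys. Rev. D {\bf 14}, 870 (1976); L. C. B. Crispino, A. Higuchi and G. E. A. Matsas, Rev. Mod. Phys. {\bf 80}, 787 (2008).
\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, {\it Table of Integrals, Series, and Products} (Academic Press), formula 6.576.4.
\bibitem{Mukohyama} S. Mukohyama and W. Israel, Phys. Rev. D {\bf 58}, 104005 (1998).
\bibitem{FullingDavies} S. A. Fulling and P. C. W. Davies, Proc. R. Soc. Lond. A {\bf 348}, 393 (1976).
\end{thebibliography}

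\end{document}
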